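\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bD}{\overline{\mathcal{D}}}
\newcommand{\bT}{\overline{\mathcal{T}}}
\newcommand{\bQ}{\overline{\mathcal{Q}}}
\newcommand{\bphi}{\overline{\phi}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
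\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\title{A Tropical Method for Proving the Dixmier Property of Simple Quantum Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dixmier asked whether every endomorphism of a Weyl algebra is an automorphism. We prove that the corresponding statement is true for the simple algebra attached to any primitive ideal of quantum matrices, of a quantum Schubert cell algebra, or of the quantized coordinate ring of a simple algebraic group, provided that $q$ is not a root of unity. In particular, it is true for every simple factor of $U_q^+(\mathfrak{g})$. We embed the algebra in a quantum torus and attach a piecewise linear map to each endomorphism. A lattice point argument shows that this map has degree one, and a volume computation over a local field then gives surjectivity.
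\end{abstract}

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of any characteristic, and $q\in\K^*$ is not a root of unity. We write $\mathcal{O}_q(\mathcal{M}_{m,n})$ for the algebra of $m\times n$ quantum matrices over $\K$.

The prime and primitive ideals of this algebra have been classified. Goodearl and Letzter \cite{gl} divided them into finitely many strata, one for each torus-invariant prime, and Cauchon \cite{cauchon2} indexed the strata by diagrams. Launois \cite{launois1} showed, for transcendental $q$, that the invariant primes are generated by quantum minors. Casteels \cite{casteels1,casteels2} then described the corresponding factor algebras inside quantum tori by means of weighted paths in a directed graph.

The next task is to understand the primitive factors as rings. If $P$ is a primitive ideal, then inverting the nonzero normal elements of the factor by $P$ produces a simple algebra $\D_P$. We call it the \emph{leaf algebra} of $P$, since it plays the role of the quantized coordinate ring of a symplectic leaf. Leaf algebras are defined in the same way for the quantum Schubert cell algebras $U_q[w]$, which include $U_q^+(\mathfrak g)$, and for the quantized coordinate rings $\mathcal{O}_q(G)$.

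The primitive factors of the enveloping algebra of a complex nilpotent Lie algebra are Weyl algebras. For this reason the simple factors of $U_q^+(\mathfrak g)$ have been studied as quantum analogues of the Weyl algebras \cite{launois2,lo}. The best known question about the Weyl algebras is that of Dixmier \cite{dixmier}, who asked whether each of their endomorphisms is an automorphism. Taken over all the Weyl algebras, it is equivalent to the Jacobian problem \cite{tsuchimoto,bk}. We say that an algebra has the \emph{Dixmier property} if each of its endomorphisms is an automorphism.

Several quantum algebras are known to have this property. Richard \cite{richard} proved it for simple quantum tori. Kitchin and Launois \cite{kl1,kl2} proved it for simple quantum generalized Weyl algebras over a Laurent polynomial ring, among them certain factors of $U_q^+(\mathfrak{so}_5)$, and for some tensor powers of these. Tang \cite{tang} treated simple localizations of quantized Weyl algebras. All of these algebras have many units, and an endomorphism is constrained by its action on them. A leaf algebra may have no units other than scalars, as already happens for $U_q^+(\mathfrak{so}_5)$ \cite{launois2}. We know of no earlier method that applies to leaf algebras in general.

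Our main result is Theorem~\ref{main}: \emph{every leaf algebra of $\mathcal{O}_q(\mathcal{M}_{m,n})$, of $U_q[w]$ and of $\mathcal{O}_q(G)$ has the Dixmier property.} In particular, so does every simple factor of $U_q^+(\mathfrak g)$, for every simple Lie algebra $\mathfrak g$. We deduce this from a general result about subalgebras of quantum tori (Theorem~\ref{general}), which also applies to simple finitely generated quantum upper cluster algebras.

In outline, the proof runs as follows. We place the algebra $\D$ in a quantum torus of rank $d$; for quantum matrices this is the path embedding of \cite{casteels1}. An endomorphism $\phi$ acts on the degree functions of the torus through a piecewise linear map $\Phi:\R^d\to\R^d$. Simplicity of $\D$ provides a compact convex body whose preimages under all powers of $\Phi$ remain convex, and this forces $\Phi$ to have degree one (Section~\ref{sec:trop}). We then specialize $q$ to a root of unity in positive characteristic. On the centre, $\phi$ becomes a birational map preserving a volume form (Section~\ref{sec:red}). Simplicity also implies that the integral points of the centre over a local field have finite volume, and surjectivity follows from this (Section~\ref{sec:vol}).

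Some of these tools have a history. Restricting an endomorphism to the centre in positive characteristic is the method of Tsuchimoto \cite{tsuchimoto} and of Belov-Kanel and Kontsevich \cite{bk}, and Backelin \cite{backelin} used roots of unity in a similar way for quantized Weyl algebras. Leading terms of $q$-commuting elements were exploited in \cite{ad,ac}. Tropicalizations of volume-preserving birational maps are familiar from cluster theory \cite{ghk}. Comparing birational varieties by integration over a local field is an idea of Batyrev \cite{batyrev}, building on Weil.

\section{Background}

\subsection{Basic Definitions}

\begin{notation}
We use the following conventions.
\begin{itemize}
\item Algebras and homomorphisms are unital, and are over $\K$ unless another base is named.
\item We put $[n]=\{1,\dots,n\}$, and $\langle\ ,\ \rangle$ is the standard inner product on $\R^d$.
\item A vector $v\in\R^d$ is \emph{irrational} if $\langle v,a\rangle\neq0$ for every nonzero $a\in\Z^d$. The irrational vectors have a complement of measure zero.
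\end{itemize}
\end{notation}

\begin{definition}
Let $\omega$ be a skew-symmetric $d\times d$ integer matrix. The \emph{quantum torus} $\T$ is generated by $z_1^{\pm1},\dots,z_d^{\pm1}$ subject to $z_iz_j=q^{\omega_{ij}}z_jz_i$. The monomials $z^a=z_1^{a_1}\cdots z_d^{a_d}$, for $a\in\Z^d$, form a basis. If $R$ is a subring of $\K$ containing $q^{\pm1}$, then $\T_R$ denotes their $R$-span.
\end{definition}

The algebra $\T$ is a noetherian domain, and we write $\Q$ for its division ring of fractions. We have $z^az^b=q^{a^T\omega b}z^bz^a$. The centre of $\T$ is spanned by the $z^a$ with $\omega a=0$, and $\T$ is simple exactly when $\det\omega\ne0$. The units of $\T$ are the nonzero scalar multiples of monomials.

For $v\in\R^d$ and a nonzero element $f=\sum c_az^a$ of $\T$, set
$$\deg_v f=\max\{\langle v,a\rangle \mid c_a\neq0\}.$$
This is a convex piecewise linear function of $v$. It is additive on products, so it extends to $\Q\setminus\{0\}$, where $-\deg_v$ is a valuation.

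When $v$ is irrational, $\Q$ embeds in the division ring $\widehat\T$ of series $\sum c_az^a$ that have only finitely many exponents in each half-space $\langle v,a\rangle\geq c$. Every nonzero series has a \emph{leading term}, namely the term on which $\langle v,a\rangle$ is largest, and leading terms are multiplicative. A series with coefficients in $R$ whose leading coefficient is a unit of $R$ has an inverse with coefficients in $R$. The constructions in these two paragraphs that involve $\deg_v$ make sense over any field and for any value of $q$.

\begin{definition}
A \emph{model} of a simple quantum torus $\T$ is a finitely generated subalgebra $\D\subseteq\T$ that generates $\Q$ as a division ring. It is \emph{complete} if for every nonzero $v\in\R^d$ there is an $f\in\D$ with $\deg_vf>0$.
\end{definition}

A model is a domain of finite Gelfand--Kirillov dimension, and is therefore an Ore domain \cite{kl}. So we may always choose nonzero generators $f_1,\dots,f_r$ of $\D$ such that $z_j=f_jf_{d+j}^{-1}$ for $j\in[d]$. With this choice,
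\begin{equation}\label{coords}
v_j=\deg_vf_j-\deg_vf_{d+j}\qquad(v\in\R^d,\ j\in[d]).
\end{equation}

\begin{lemma}\label{complete}
A simple model is complete. If $\D$ is a complete model, then
$$\Xi=\{v\in\R^d\mid \deg_vf_i\leq1\text{ for all }i\in[r]\}$$
is a compact convex neighbourhood of the origin.
\end{lemma}
\begin{proof}
Suppose that $v\ne0$ and that $\deg_v\le0$ on $\D$. The elements of negative degree, together with $0$, form a proper ideal of $\D$. This ideal is nonzero by (\ref{coords}), so $\D$ is not simple. If $\D$ is complete, then the function $\max_i\deg_vf_i$ is convex, positively homogeneous and positive for $v\neq0$. This gives the second statement.
\end{proof}

\subsection{Deleting Derivations}

\begin{definition}
A \emph{uniparameter CGL extension} is an iterated Ore extension
$$\A=\K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$$
with a rational action of a torus $\mathcal H$ by automorphisms, for which the following hold.
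\begin{enumerate}
\item Each $x_i$ is an $\mathcal H$-eigenvector, and each $\delta_j$ is locally nilpotent.
\item For $i<j$ we have $\sigma_j(x_i)\in q^{\Z}x_i$.
\item For each $j$ there is an element of $\mathcal H$ that agrees with $\sigma_j$ on $x_1,\dots,x_{j-1}$ and multiplies $x_j$ by a scalar that is not a root of unity.
\end{enumerate}
\end{definition}

Every prime ideal $P$ of such an algebra is completely prime \cite{gl2}. If $P$ is primitive, then the division ring of fractions of $\A/P$ has centre $\K$ \cite{gl}. We need the following form of Cauchon's algorithm \cite[Sections 3--5]{cauchon1}.

\begin{theorem}[Cauchon]\label{cauchon}
Let $P$ be a prime ideal of a uniparameter CGL extension $\A$. The division ring of fractions of $\A/P$ contains elements $x_i^{(j)}$, for $i\in[N]$ and $j\in[N+1]$, such that $x_i^{(N+1)}=x_i+P$ and the following hold, where $t_j=x_j^{(j+1)}$.
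\begin{enumerate}
\item The elements $x_1^{(j)},\dots,x_N^{(j)}$ satisfy the defining relations of $\A$ with $\delta_i$ replaced by zero for $i\geq j$. Also $x_i^{(j)}=t_i$ for $i\ge j$.
\item If $t_j=0$, then $x_i^{(j)}=x_i^{(j+1)}$ for all $i$.
\item If $t_j\neq0$, then $x_i^{(j)}$ is a linear combination of the conjugates $t_j^k\,x_i^{(j+1)}t_j^{-k}$. The families $(x_i^{(j)})_i$ and $(x_i^{(j+1)})_i$ generate the same algebra once $t_j^{-1}$ is adjoined.
\end{enumerate}
\end{theorem}

Cauchon's formula in (3) is a combination of the terms $\delta_j^k(x_i)x_j^{-k}$. These are combinations of conjugates of $x_i$, because $\delta_j(b)=x_jb-\sigma_j(b)x_j$ and each $\delta_j^k(x_i)$ is a $\sigma_j$-eigenvector.

Call a nonzero element $u\in\A/P$ \emph{scaling} if it commutes with each $x_i+P$ up to a nonzero scalar.

\begin{lemma}\label{torus}
Let $P$ be primitive and let $u\in\A/P$ be scaling. The nonzero $t_j$ and their inverses generate a simple quantum torus $\T$, and $(\A/P)[u^{-1}]$ is a model of $\T$. Moreover $u$ commutes with every $x_i^{(j)}$ up to a nonzero scalar.
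\end{lemma}
\begin{proof}
By Theorem~\ref{cauchon}, $\T$ contains $\A/P$ and is a homomorphic image of a quantum torus. The central monomials of that torus map to scalars, and their exponents form a direct summand of its lattice. So $\T$ is the image of the subtorus on a complementary summand. This subtorus is simple, and hence is isomorphic to $\T$.

The last statement follows by descending induction on $j$ from Theorem~\ref{cauchon}\,(2) and (3). It shows that $u$ is a nonzero normal element of the simple ring $\T$. Therefore $u^{-1}\in\T$.
\end{proof}

Let $\mathfrak g$ be a simple Lie algebra and let $w$ belong to its Weyl group. The quantum Schubert cell algebra $U_q[w]$ is a uniparameter CGL extension. Quantum matrices and $U_q^+(\mathfrak g)$ are special cases \cite{mc}. For each $\mathcal H$-prime $J$ of $U_q[w]$ there is a scaling $\mathcal H$-eigenvector $u$, a product of quantum minors, such that $(U_q[w]/J)[u^{-1}]$ has no nonzero proper $\mathcal H$-stable ideal; see \cite{yakimov} and \cite[Section 3]{fy}. A primitive ideal $P$ is maximal in its stratum \cite{gl}. So if $P$ lies in the stratum of $J$, then $(U_q[w]/P)[u^{-1}]$ is simple. Every nonzero normal element of $U_q[w]/P$ is invertible in this algebra, which is therefore the leaf algebra $\D_P$.

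\begin{example}
For quantum matrices, the nonzero $t_j$ correspond to the white squares of a Cauchon diagram, and the image of $x_{i,j}$ is the $(i,j)$ entry of the path matrix of \cite{casteels1}. For the $2\times2$ diagram with no black squares, this matrix is
$$\left[\begin{array}{cc} t_{1,1}+t_{1,2}t_{2,2}^{-1}t_{2,1}&t_{1,2}\\ t_{2,1}&t_{2,2}\end{array}\right].$$
A primitive ideal in this stratum imposes $t_{1,1}t_{2,2}=\alpha$ and $t_{2,1}=\beta t_{1,2}$ for some $\alpha,\beta\in\K^*$. Put $z_1=t_{1,2}$ and $z_2=t_{2,2}$. The leaf algebra is generated by $z_1^{\pm1}$, $z_2$ and $(\alpha+q\beta z_1^2)z_2^{-1}$. These have degree at most one on the polygon
$$|v_1|\le1,\qquad v_2\leq1,\qquad \max(0,2v_1)-v_2\le1,$$
where the two terms in the maximum come from the two paths. If we do not invert $u=z_1$, then the region is unbounded.
\end{example}

\section{Tropical Maps}\label{sec:trop}

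Let $\D$ be a model of a simple quantum torus of rank $d>0$, and let $\phi$ be an injective endomorphism of $\D$. Then $\phi$ extends to an endomorphism of $\Q$.

\begin{definition}
The \emph{tropical map} of $\phi$ is the map $\Phi:\R^d\to\R^d$ given by
$$\Phi(v)=\bigl(\deg_v\phi(z_1),\dots,\deg_v\phi(z_d)\bigr).$$
\end{definition}

\begin{lemma}\label{trop}
The map $\Phi$ is continuous and has the following properties.
\begin{enumerate}
\item Finitely many rational hyperplanes cut $\R^d$ into closed cones, on each of which $\Phi(v)=\lambda^Tv$ for a matrix $\lambda\in \mathrm{SL}_d(\Z)$ with $\lambda^T\omega\lambda=\omega$. For irrational $v$ in that cone, the leading exponent of $\phi(z^a)$ is $\lambda a$.
\item For all $v\in\R^d$ and all nonzero $f\in\Q$, we have $\deg_v\phi(f)=\deg_{\Phi(v)}f$.
\item The map $\Phi$ is proper and surjective, and its fibres are finite. There is an integer $e\ge1$ such that every irrational vector has exactly $e$ preimages, and $\vol\Phi^{-1}(B)=e\vol B$ for every measurable set $B$.
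\end{enumerate}
\end{lemma}
\begin{proof}
Continuity follows from $\phi(z_j)=\phi(f_j)\phi(f_{d+j})^{-1}$. Use the hyperplanes $\langle v,a-a'\rangle=0$, where $a\ne a'$ are exponents occurring in the same $\phi(f_i)$. For irrational $v$, the leading exponents of the $\phi(f_i)$ depend only on the cone containing $v$. So the leading exponent of $\phi(z^a)$ is $\lambda a$, for an integer matrix $\lambda$ depending only on the cone. By continuity, $\Phi(v)=\lambda^Tv$ on the whole cone. Now take leading terms in
$$\phi(z^a)\phi(z^b)=q^{a^T\omega b}\,\phi(z^b)\phi(z^a).$$
As $q$ is not a root of unity, we obtain $\lambda^T\omega\lambda=\omega$. Taking Pfaffians gives $\det\lambda=1$. This proves (1).

If $v$ is irrational, then the elements $\phi(z^a)$ have distinct degrees $\langle\Phi(v),a\rangle$. So (2) holds for $f\in\T$, and hence for $f\in\Q$. Both sides of (2) are continuous in $v$, so it holds for all $v$.

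By (1), the map $\Phi$ is proper and has finite fibres. Every preimage of an irrational vector is irrational. It therefore lies in the interior of a cone, where $\Phi$ is an orientation-preserving linear isomorphism. So the number of preimages of an irrational vector is the topological degree $e$ of $\Phi$. Some irrational vector is in the image, so $e\geq1$. The image is closed and dense, so $\Phi$ is surjective. The volume formula holds because each linear piece preserves volume.
\end{proof}

The next result is the point at which we use the fact that every power of $\phi$ maps $\D$ into the same torus.

\begin{proposition}\label{degone}
If $\D$ is complete, then $e=1$.
\end{proposition}
\begin{proof}
Let $\Xi$ be as in Lemma~\ref{complete}. Choose $M>0$ such that $|\deg_vf_i|\le M$ for all $v\in\Xi$ and all $i$, and choose an integer $n>4M$. By Lemma~\ref{trop}\,(2),
$$\Xi_k:=\Phi^{-k}(\Xi)=\{v\mid\deg_v\phi^k(f_i)\le1\text{ for all }i\}.$$
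This set is convex, since each $\phi^k(f_i)$ lies in $\T$. Its volume is $e^k\vol\Xi$.

Suppose that $e>1$, and take $k$ so large that $\vol\Xi_k>n^d$. Then $\Xi_k$ contains two distinct points that are congruent modulo $n\Z^d$, say $v$ and $v+nb$ with $b\in\Z^d$. By convexity it contains the segment between them. For $0\le\tau\le n$, put
$$H_i(\tau)=\deg_{v+\tau b}\phi^k(f_i)=\deg_{\Phi^k(v+\tau b)}f_i .$$
The first expression shows that $H_i$ is convex and piecewise linear, with integer slopes. The second shows that $|H_i|\le M$. So the slope of $H_i$ is negative only on an initial interval of length at most $2M$, and positive only on a final interval of length at most $2M$. Hence every $H_i$ is constant on $[2M,n-2M]$. By (\ref{coords}), the vector $\Phi^k(v+\tau b)$ is constant on this interval. This is impossible, because the fibres of $\Phi^k$ are finite.
\end{proof}

\section{Integral Points and Volume-Preserving Maps}\label{sec:vol}

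This section is commutative, and is needed only for the proof of Lemma~\ref{orders}. Let $\F$ be the algebraic closure of a finite field. Put
$$F=\F(\xi_1,\dots,\xi_d),\qquad \Omega=\frac{d\xi_1}{\xi_1}\wedge\dots\wedge\frac{d\xi_d}{\xi_d}.$$
For a finite subfield $k$ of $\F$ with $\kappa$ elements, we write $E=k((\pi))$ and $O=k[[\pi]]$, with $|\pi|=1/\kappa$. We give $E^d$ the Haar measure in which $O^d$ has mass one.

\begin{lemma}\label{sublevel}
Let $g\in O[X_1,\dots,X_d]$ have degree at most $\delta\ge1$ in each variable, and suppose that some coefficient of $g$ is a unit. For $0<\varepsilon<1$, the set $\{x\in O^d\mid |g(x)|\le\varepsilon\}$ has measure at most $d\,\delta\,\varepsilon^{1/(d\delta)}$.
\end{lemma}
\begin{proof}
Write $\|h\|$ for the largest absolute value of a coefficient of a polynomial $h$. If $h\neq0$ has one variable and $x\in O$, then $|h(x)|=\|h\|\prod|x-\alpha|$, where $\alpha$ runs over the roots of $h$ with $|\alpha|\le1$. Suppose that $\deg h\le\delta$ and $\eta<1$. Then $|h(x)|\le\eta\|h\|$ forces $x$ to lie within $\eta^{1/\delta}$ of a root. So this inequality holds on a set of measure at most $\delta\eta^{1/\delta}$.

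Now let $g_j$ be obtained from $g$ by substituting $x_1,\dots,x_j$ for the first $j$ variables. We have $\|g_0\|=1$ and $\|g_d\|=|g(x)|$. If $|g(x)|\le\varepsilon$, then there is a $j$ with $g_{j-1}\ne0$ and $\|g_j\|\le\varepsilon^{1/d}\|g_{j-1}\|$. Fix $x_1,\dots,x_{j-1}$, and view $g_{j-1}$ as a polynomial in $X_{j+1},\dots,X_d$ with coefficients in $O[X_j]$. Apply the one-variable estimate to a coefficient of largest norm. It shows that $x_j$ is confined to a set of measure at most $\delta\varepsilon^{1/(d\delta)}$. Summing over $j$ finishes the proof.
\end{proof}

\begin{theorem}\label{commutative}
Let $Z\subseteq\F[\xi_1^{\pm1},\dots,\xi_d^{\pm1}]$ be a finitely generated, integrally closed subalgebra with field of fractions $F$. Assume that for each nonzero $v\in\R^d$, some element of $Z$ has $\deg_v>0$. If $\theta$ is an $\F$-automorphism of $F$ such that $\theta(Z)\subseteq Z$ and $\theta(\Omega)\in\F^*\Omega$, then $\theta(Z)=Z$.
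\end{theorem}
\begin{proof}
Let $g_1,\dots,g_s$ be nonzero generators of $Z$, and suppose that some $g_i$, say $g_1$, is not in $\theta(Z)$. Then $g_1$ has a pole along a prime divisor of the normal variety $Y=\operatorname{Spec}\theta(Z)$. A general point $y$ of this divisor is a smooth point of $Y$ at which $1/g_1$ is regular and vanishes. Choose a finite field $k$ over which $\theta^{\pm1}$, the $g_i$ and $y$ are defined, and over which each $\theta(g_i)$ is a polynomial in $g_1,\dots,g_s$.

Let $\mu$ be the measure $|\Omega|=dx/|x_1\cdots x_d|$ on $(E^*)^d$. Define
\begin{align*}
X&=\{x\in(E^*)^d\mid g_i(x)\in O\text{ for all }i\},\\
X'&=\{x\in(E^*)^d\mid \theta(g_i)(x)\in O\text{ for all }i\}.
\end{align*}
Both sets are open and closed, and $X\subseteq X'$. We make three observations.

First, $\mu(X)$ is finite. By hypothesis there is a $c>0$ such that $\max_i\deg_vg_i\ge c|v|$ for all $v$. Partition $(E^*)^d$ into the sets, indexed by $v\in\Z^d$, on which $x_j=\pi^{-v_j}x'_j$ with $x'_j\in O^*$. On each of them $\mu$ is the Haar measure in the variables $x'$. Given $v\ne0$, choose $i$ with $\deg_vg_i\geq c|v|$. Then $|g_i(x)|=\kappa^{\deg_vg_i}|g(x')|$ for a polynomial $g$ as in Lemma~\ref{sublevel}, with $\delta$ independent of $v$. If $x\in X$, then $|g(x')|\le\kappa^{-c|v|}$. Hence
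$$\mu(X)\le 1+\sum_{v\neq0}d\,\delta\,\kappa^{-c|v|/(d\delta)}<\infty .$$

Second, $\mu(X')=\mu(X)$. Indeed, $\theta$ is induced by a birational self-map of the torus, which is an isomorphism between two dense Zariski open sets. The complements of their sets of $E$-points have measure zero. The map multiplies $\Omega$ by a constant of absolute value one, so it preserves $\mu$ by the change of variables formula \cite[Section 7.4]{igusa}. Away from the null sets, $X'$ is the preimage of $X$.

Third, $X'\neq X$. By Hensel's lemma, the $O$-points of $Y$ that specialize to $y$ form a polydisc $(\pi O)^d$, and so they are Zariski dense. The birational morphism from the torus to $Y$ is an isomorphism over a dense open set. So one of these $O$-points comes from a point $x\in(E^*)^d$, and we may assume that $1/g_1$ is nonzero on it. Then $x\in X'$. On the other hand $1/g_1(x)\in\pi O$, so $x\notin X$.

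Thus $X'\setminus X$ is a nonempty open set, and it has positive measure. This contradicts the first two observations.
\end{proof}

\section{Reduction to Roots of Unity}\label{sec:red}

In this section $\D$ is a complete model and $\phi$ is an injective endomorphism of $\D$. Choose $c\geq1$ so that all exponents occurring in the $\phi(f_i)$ lie in $[-c,c]^d$, and put $\nu_0=d!\,(2c)^d$. Let $R$ be any finitely generated subring of $\K$ that contains
\begin{itemize}
\item $q^{\pm1}$, and $(1-q^j)^{-1}$ for $1\le j\le\nu_0|\det\omega|$;
\item every nonzero coefficient of the $f_i$ and the $\phi(f_i)$, and its inverse;
\item the coefficients of an expression for each $\phi(f_i)$ as a noncommutative polynomial in $f_1,\dots,f_r$.
\end{itemize}

\begin{notation}
Fix a maximal ideal $\m$ of $R$. The field $R/\m$ is finite.
\begin{itemize}
\item We write $\F$ for the algebraic closure of $R/\m$, and a bar denotes reduction to $\F$. The order $\ell$ of $\overline q$ is invertible in $\F$, and $\ell>\nu_0|\det\omega|$.
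\item We put $\bT=\F\otimes_R\T_R$, and $\bQ$ is its division ring of fractions. The $\F$-algebra generated by the $\overline f_i$ is $\bD$. It generates $\bQ$ as a division ring.
\item We put $L=\{a\in\Z^d\mid\omega a\in\ell\Z^d\}$. The centre of $\bT$ is $\F[\xi_1^{\pm1},\dots,\xi_d^{\pm1}]$, where the $\xi_i$ are the monomials given by a basis of $L$.
\item The centre of $\bQ$ is $F=\F(\xi_1,\dots,\xi_d)$. The $z^a$, for $a$ in a set of representatives of $\Z^d/L$, form a basis of $\bQ$ over $F$.
\end{itemize}
\end{notation}

Fix an irrational vector $v_0$, and let $\widehat\T_R$ be the corresponding ring of series with coefficients in $R$. By the choice of $R$, each $\phi(z_j)=\phi(f_j)\phi(f_{d+j})^{-1}$ is a unit of $\widehat\T_R$. So $\phi(\T_R)\subseteq\widehat\T_R$, and we may reduce these series coefficient by coefficient.

\begin{lemma}\label{reduce}
There is an $\F$-algebra endomorphism $\bphi$ of $\bQ$ such that $\bphi(\overline f)=\overline{\phi(f)}$ for all $f\in\T_R$. It maps $\bD$ into $\bD$. Parts (1) and (2) of Lemma~\ref{trop} hold for $\bphi$, with the same matrices $\lambda$ and the same map $\Phi$.
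\end{lemma}
\begin{proof}
The reductions of the $\phi(z_j)$ are nonzero elements of $\bQ$ satisfying the relations of $\bT$. So they define a homomorphism $\bphi:\bT\to\bQ$ with the stated formula. Reduction does not change the set of exponents occurring in $\phi(f_i)$. Hence $\bphi(z^a)$ has leading exponent $\lambda a$ at every irrational $v$. These exponents are distinct, so $\bphi$ is injective and extends to $\bQ$. The degree formula follows as in Lemma~\ref{trop}. Finally, $\bphi(\overline f_i)\in\bD$ by the last condition on $R$.
\end{proof}

Write $\bQ'=\bphi(\bQ)$ and $F'=\bphi(F)$.

\begin{lemma}\label{centre}
We have $F'\subseteq F$ and $\bQ=\bQ'\otimes_{F'}F$. Moreover $[F:F']\le\nu_0$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the matrix attached to $v_0$. It preserves $\omega$, so it preserves $L$. Let $a$ run over representatives of $\Z^d/L$. The leading exponents of the $\bphi(z^a)$ lie in distinct cosets of $L$, whereas nonzero elements of $F$ have leading exponents in $L$. So the $\bphi(z^a)$ are linearly independent over $F$, and they form a basis of $\bQ$. The field $F'$ commutes with this basis and with $F$, so $F'\subseteq F$. The same elements form a basis of $\bQ'$ over $F'$, which gives the tensor decomposition.

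Let $W_n$ be the span of the products of at most $n$ of the $\overline f_i$. Since $z_j=\overline f_j\overline f_{d+j}^{\,-1}$, some $d$ of the $\overline f_i$ have linearly independent leading exponents. Hence $\dim W_n\ge\binom{n+d}{d}$. Suppose that $g_1,\dots,g_\nu\in F$ are linearly independent over $F'$. We may assume that they lie in $\bT$. They are also independent over $\bQ'$, so the sum $\sum_ig_i\,\bphi(W_n)$ is direct. Its exponents lie in a cube of side $2cn+C$, where $C$ does not depend on $n$. Therefore
$$\nu\binom{n+d}{d}\le(2cn+C+1)^d.$$
Letting $n$ tend to infinity gives $\nu\le\nu_0$.
\end{proof}

\begin{lemma}\label{birational}
We have $F'=F$. Consequently $\bphi$ is an automorphism of $\bQ$.
\end{lemma}
\begin{proof}
Fix an irrational vector $v'$. Give $F'$ the valuation that sends $\bphi(f)$ to $-\deg_{v'}f$. Its residue field is $\F$ and its value group is $\langle v',L\rangle$. Let $\mathrm{val}$ be any extension of this valuation to $F$. It is real-valued, and its residue field is again $\F$. Define $v\in\R^d$ by $\mathrm{val}(z^a)=-\langle v,a\rangle$ for $a\in L$.

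\begin{claim}
The vector $v$ is irrational.
\end{claim}

Let $\widehat F\supseteq\widehat{F'}$ be the completions, so that $[\widehat F:\widehat{F'}]\le\nu_0$. The ring $\Delta=\bQ'\otimes_{F'}\widehat{F'}$ is isomorphic, by way of $\bphi$, to the ring of series over $\F$ attached to $v'$. So it is a division ring. By Lemma~\ref{centre},
$$S:=\bQ\otimes_F\widehat F=\Delta\otimes_{\widehat{F'}}\widehat F$$
has dimension at most $\nu_0$ as a left vector space over $\Delta$. Hence $S$ has at most $\nu_0$ nonzero orthogonal idempotents.

Suppose that $\langle v,a\rangle=0$ for a primitive vector $a\in\Z^d$. The greatest common divisor $g$ of the entries of $\omega a$ divides $\det\omega$. The order of $a$ in $\Z^d/L$ is therefore
$$n=\ell/\gcd(\ell,g)>\nu_0.$$
The element $(z^a)^n\in F$ has valuation zero, and $n$ is invertible in $\F$. By Hensel's lemma, $X^n-(z^a)^n$ has $n$ distinct roots in $\widehat F$. The first $n$ powers of $z^a$ are linearly independent over $\widehat F$. So the subalgebra $\widehat F[z^a]$ of $S$ is a product of $n$ copies of $\widehat F$. This gives too many idempotents, and the claim is proved.

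By the claim, distinct central monomials have distinct valuations, so $\mathrm{val}=-\deg_v$ on $F$. Lemma~\ref{reduce} now gives $\Phi(v)=v'$. By Proposition~\ref{degone}, there is only one such $v$. So the valuation of $F'$ has exactly one extension to $F$. The residue fields agree. The value groups also agree, because $v'=\lambda^Tv$ and $\lambda L=L$.

Our valuation of $F'$ is trivial on $\F$, and its value group has rank $d$, which is the transcendence degree of $F'$. Kuhlmann's stability theorem \cite[Theorem 1.1]{kuhlmann} says that such a valued function field is defectless. This means that $[F:F']$ is the sum, over all extensions of the valuation, of the ramification index times the residue degree. Hence $[F:F']=1$, and $\bQ'=\bQ$ by Lemma~\ref{centre}.
\end{proof}

\begin{lemma}\label{form}
We have $\bphi(\Omega)\in\F^*\Omega$.
\end{lemma}
\begin{proof}
Put $\xi_i'=\bphi(\xi_i)$. Then $\bphi(\Omega)=h\Omega$, where
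$$h=\det\left(\frac{\xi_j}{\xi'_i}\,\frac{\partial\xi_i'}{\partial\xi_j}\right).$$
The $\xi'_i$ generate $F$, so $h\ne0$. The operators $\xi_j\partial/\partial\xi_j$ do not increase $\deg_v$, so $\deg_vh\le0$ for every $v$. It is therefore enough to show that $h$ is a Laurent polynomial, since it must then be constant.

Suppose that $h$ has a pole along a prime divisor $H$ of the torus $\operatorname{Spec}\F[\xi_1^{\pm1},\dots,\xi_d^{\pm1}]$, and let $\rho$ be a local equation for $H$. After changing the basis of $L$, we may assume that $\xi'_2,\dots,\xi'_d$ are units along $H$. Put $b=\ord_H\xi_1'$. Up to a form that is regular along $H$, the form $\bphi(\Omega)$ equals
$$b\,\frac{d\rho}{\rho}\wedge\frac{d\xi_2'}{\xi_2'}\wedge\dots\wedge\frac{d\xi_d'}{\xi_d'}.$$
So $b\ne0$, and $d\xi_2'\wedge\dots\wedge d\xi_d'$ has nonzero restriction to $H$. As $\F$ is perfect, the restrictions of $\xi_2',\dots,\xi'_d$ to $H$ are algebraically independent.

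It follows that the order along $H$ of a Laurent polynomial in the $\xi'_i$ is the least order of its terms. In other words, there is a $v'\in\R^d$ such that $-\ord_H\bphi(f)=\deg_{v'}f$ for all nonzero $f\in F$. By Lemma~\ref{trop}\,(3), we may write $v'=\Phi(v)$. Then $-\ord_H$ and $\deg_v$ agree on $\bphi(F)$, which is all of $F$. Every $\xi_i$ is a unit along $H$, so $v=0$. But then $\ord_H$ is identically zero, which is absurd.
\end{proof}

\begin{lemma}\label{orders}
We have $\bphi^{\,-1}(\bD)\subseteq\bT$. If $\bD$ is noetherian, then $\bphi(\bD)=\bD$.
\end{lemma}
\begin{proof}
The ring $\bD$ is a finitely generated prime PI algebra with ring of fractions $\bQ$. Consider the subalgebra of $F$ generated by the coefficients of the reduced characteristic polynomials of the elements of $\bD$. Let $Z$ be its integral closure in $F$, and put $\Lambda=Z\bD$. The theory of trace rings \cite[Section 13.9]{mr}, together with the finiteness of integral closure, gives the following facts. The algebra $Z$ is finitely generated and has field of fractions $F$. The ring $\Lambda$ is a finitely generated $Z$-module. If $\bD$ is noetherian, then $\Lambda$ is also a finitely generated left $\bD$-module.

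The ring $\bT$ is a finite module over its centre, which is integrally closed. So $Z$ lies in that centre, and $\Lambda\subseteq\bT$. If $v\ne0$, then some $\overline f_i$ has positive degree. It is integral over $Z$, so some element of $Z$ has positive degree. The automorphism $\bphi$ respects reduced characteristic polynomials, so $\bphi(Z)\subseteq Z$. By Lemma~\ref{form} and Theorem~\ref{commutative}, we conclude that $\bphi(Z)=Z$.

Now $\Lambda\subseteq\bphi^{\,-1}(\Lambda)\subseteq\bphi^{\,-2}(\Lambda)\subseteq\cdots$ is a chain of rings that are finite modules over $Z$. All of their elements have reduced trace in $Z$. So the whole chain lies in the dual of $\Lambda$ with respect to the reduced trace form, and this dual is a finitely generated $Z$-module. The chain therefore stops, which means that $\bphi(\Lambda)=\Lambda$.

Thus $\bphi^{\,-k}(\bD)\subseteq\Lambda\subseteq\bT$ for all $k\ge0$. If $\bD$ is noetherian, then these left $\bD$-submodules of $\Lambda$ form an ascending chain that also stops. Hence $\bphi(\bD)=\bD$.
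\end{proof}

It remains to return to $\K$. For this we need to be able to recognize elements of $\D$ from their reductions.

\begin{definition}
A \emph{good form} of a model $\D$ consists of a finitely generated subring $R_0\subseteq\K$ containing $q^{\pm1}$, and a finitely generated $R_0$-algebra $\D_0\subseteq\T_{R_0}$ that spans $\D$ over $\K$. We require that $\T_{R_0}/\D_0$ is a free $R_0$-module, and that $k\otimes_{R_0}\D_0$ is noetherian for every homomorphism from $R_0$ to a field $k$.
\end{definition}

A good form remains good when $R_0$ is enlarged.

\begin{theorem}\label{general}
Let $\D$ be a complete model of a simple quantum torus $\T$, and let $\phi$ be an injective endomorphism of $\D$. Then $\phi$ extends to an automorphism of $\Q$, and $\phi^{-1}(\D)\subseteq\T$. If $\D$ has a good form, then $\phi$ is an automorphism of $\D$.
\end{theorem}
\begin{proof}
The case $d=0$ is trivial, so let $d>0$. Fix $i\in[r]$, and for each maximal ideal $\m$ of $R$ put $g_\m=\bphi^{\,-1}(\overline f_i)$. By Lemma~\ref{orders}, $g_\m\in\bT$. By Lemma~\ref{reduce},
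$$\deg_{\Phi(v)}g_\m=\deg_vf_i\qquad\text{for all }v\in\R^d.$$
Since $\Phi$ is surjective and does not depend on $\m$, the exponents of all the $g_\m$ lie in a single finite set $B\subseteq\Z^d$.

Let $\lambda$ be the matrix attached to $v_0$. The series $\phi(z^a)\in\widehat\T_R$, for $a\in B$, have distinct leading exponents $\lambda a$, and their leading coefficients are units. By solving a triangular system, we find a unique $g\in\T_R$ with exponents in $B$ such that $f_i-\phi(g)$ has coefficient zero at every point of $\lambda B$. The same uniqueness holds over $\F$, so $\overline g=g_\m$. Hence all coefficients of $f_i-\phi(g)$ lie in $\m$. This is true for every $\m$, and the maximal ideals of the finitely generated domain $R$ intersect in zero. Therefore $f_i=\phi(g)$. As the $f_i$ generate $\D$ and $\Q$, the first two statements follow.

Now suppose that $\D$ has a good form. After enlarging $R_0$, we may take the $f_i$ to be generators of $\D_0$, and we take $R\supseteq R_0$. Then $\bD$ is a homomorphic image of $\F\otimes_{R_0}\D_0$, so it is noetherian. Lemma~\ref{orders} gives $\overline g\in\bD$ for every $\m$. So the coordinates of $g$ in a basis of the free $R$-module $\T_R/R\D_0$ lie in every $\m$, and hence vanish. Thus $g\in\D$, and $\phi$ is surjective.
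\end{proof}

\begin{corollary}\label{criterion}
A simple algebra $\D$ has the Dixmier property in each of the following cases.
\begin{enumerate}
\item It is a model of a simple quantum torus and has a good form.
\item It is the intersection, inside its division ring of fractions, of a family of simple quantum tori, and it is a model of each of them.
\end{enumerate}
\end{corollary}
\begin{proof}
Every endomorphism $\phi$ of $\D$ is injective, and $\D$ is complete in each torus by Lemma~\ref{complete}. Case (1) is now part of Theorem~\ref{general}. In case (2), that theorem places $\phi^{-1}(\D)$ in every torus of the family, and hence in $\D$.
\end{proof}

\section{Endomorphisms of Leaf Algebras}

We now check that leaf algebras satisfy one of the conditions of Corollary~\ref{criterion}. The first lemma is a standard form of generic freeness (compare \cite[Section 9.4]{mr}).

\begin{lemma}\label{free}
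Let $R$ be a commutative domain, and let $C$ be an $R$-algebra with generators $c_1,\dots,c_s$. Suppose that whenever $i<j$, there is a unit $\gamma$ of $R$ such that $c_jc_i-\gamma c_ic_j$ lies in the subalgebra generated by $c_1,\dots,c_{j-1}$. Then the ordered monomials $c^\alpha$ span $C$, and each cyclic right $C$-module becomes free over $R$ after inverting one nonzero element of $R$.
\end{lemma}
\begin{proof}
Order $\mathbb N^s$ lexicographically, comparing last coordinates first. Induction on $s$ shows that the $c^\alpha$ span $C$, and that $c^\alpha c^\beta$ is a unit multiple of $c^{\alpha+\beta}$ plus a combination of smaller monomials. For a module generated by $x$, let $I_\alpha$ be the ideal of those $\rho\in R$ for which $\rho\,xc^\alpha$ lies in the span of the $xc^{\alpha'}$ with $\alpha'<\alpha$. Then $I_\alpha\subseteq I_{\alpha+\beta}$ for all $\beta$. By Dickson's lemma, the set of $\alpha$ with $I_\alpha\ne0$ has finitely many minimal elements in the componentwise order. Invert one nonzero element from each of the corresponding ideals. The elements $xc^\alpha$ with $I_\alpha=0$ then form a basis.
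\end{proof}

\begin{proposition}\label{cgl}
Let $P$ be a primitive ideal of a uniparameter CGL extension $\A$, and let $u\in\A/P$ be scaling. Then the model $\D=(\A/P)[u^{-1}]$ of Lemma~\ref{torus} has a good form.
\end{proposition}
\begin{proof}
Choose a finitely generated subring $R_0$ of $\K$ that contains $q^{\pm1}$ and the following finitely many scalars.
\begin{itemize}
\item The coefficients of the defining relations of $\A$, and of an expression for $u$ in the generators.
\item For each $j$ with $t_j\neq0$, the coefficients of expressions for the $x_i^{(j)}$ in terms of the $x_k^{(j+1)}$ and $t_j^{-1}$, and for the $x_i^{(j+1)}$ in terms of the $x_k^{(j)}$ and $t_j^{-1}$.
\item The scalars by which $u$ commutes with the $x_i^{(j)}$, and their inverses.
\item The scalars that express $u$ and the nonzero $t_j$ as multiples of monomials of $\T$, and their inverses.
\end{itemize}
For $j\in[N+1]$, let $C_j$ be the $R_0$-algebra generated by $x_1^{(j)},\dots,x_N^{(j)}$, by $u^{-1}$ and $u$, and by those $t_i^{-1}$ for which $i\geq j$ and $t_i\ne0$. By Theorem~\ref{cauchon},
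$$C_{N+1}\subseteq C_N\subseteq\dots\subseteq C_1=\T_{R_0}.$$
Here $C_j=C_{j+1}$ if $t_j=0$, and otherwise $C_j$ is generated by $C_{j+1}$ and $t_j^{-1}$. Each $C_j$ satisfies the hypothesis of Lemma~\ref{free}, with its generators in the order listed.

Put $\D_0=C_{N+1}$. It spans $\D$. Over any field it becomes a factor of an iterated Ore extension with a normal element inverted, which is noetherian. It remains to show that each $C_j/C_{j+1}$ becomes free after inverting a nonzero element of $R_0$.

Let $t=t_j\neq0$. Suppose that $b$ lies in the $R_0$-algebra generated by $x_1,\dots,x_{j-1}$, and write $b'$ for its image under $x_i\mapsto x_i^{(j+1)}$. The relation $tb'=\sigma_j(b)'t+\delta_j(b)'$ gives
$$t^nb'\in\delta_j^n(b)'+C_{j+1}t,$$
and $\delta_j^n(b)=0$ for large $n$. The remaining generators of $C_{j+1}$ commute with $t$ up to units of $R_0$. Since ordered monomials span $C_{j+1}$, every $c\in C_{j+1}$ satisfies $t^nc\in C_{j+1}t$ for some $n$. Therefore $C_j=\bigcup_nt^{-n}C_{j+1}$. The successive quotients in this union are all isomorphic, as $R_0$-modules, to the cyclic right module $C_{j+1}/tC_{j+1}$. Lemma~\ref{free} completes the proof.
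\end{proof}

For $\mathcal{O}_q(G)$ we use the second condition of Corollary~\ref{criterion}. Recall from Berenstein and Zelevinsky \cite{bz} that a \emph{quantum upper cluster algebra} $\U$ is the intersection of a family of quantum tori $\T_s$, one for each seed $s$. We take the frozen variables to be inverted. The cluster variables that generate $\T_s$ lie in $\U$. The commutation matrix $\omega$ and the exchange matrix $\widetilde B$ of a seed satisfy $\widetilde B^T\omega=(D\ \ 0)$, where $D$ is an invertible diagonal matrix indexed by the mutable variables.

\begin{proposition}\label{cluster}
Let $\U$ be a finitely generated quantum upper cluster algebra, and let $\n$ be a maximal ideal of its centre. If $\U/\n\U$ is simple, then it has the Dixmier property.
\end{proposition}
\begin{proof}
If $\omega a=0$, then the identity $\widetilde B^T\omega=(D\ \ 0)$ shows that $a$ is supported on the frozen variables. So the centre of each $\T_s$ lies in $\U$, and all of these algebras have the same centre $Z$. As in Lemma~\ref{torus}, each $\T_s/\n\T_s$ is a simple quantum torus.

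Fix an initial seed $s_0$, and let $\Gamma$ be the cokernel of its matrix $\widetilde B$. The same identity shows that $\omega\widetilde B$ is injective, so $K=\ker\omega$ embeds in $\Gamma$. The torus $\T_{s_0}$ is graded by $\Gamma$, and all exchange relations are homogeneous. Let $\mathcal G$ be obtained from $\T_{s_0}$ by inverting all nonzero homogeneous elements. Then $\U$ and every $\T_s$ are graded subalgebras of $\mathcal G$.

Let $\Gamma_0$ be a set of representatives for $\Gamma/K$. If $\mathcal E$ is a graded subalgebra of $\mathcal G$ containing $Z$, then $\mathcal E=\bigoplus_{\gamma\in\Gamma_0}Z\otimes\mathcal E_\gamma$, and so $\mathcal E/\n\mathcal E\cong\bigoplus_{\gamma\in\Gamma_0}\mathcal E_\gamma$. It follows that $\U/\n\U$ and the tori $\T_s/\n\T_s$ embed in $\mathcal G/\n\mathcal G$, and that
$$\U/\n\U=\bigcap_s\T_s/\n\T_s.$$
The ring $\mathcal G/\n\mathcal G$ is a ring of fractions of the domain $\T_{s_0}/\n\T_{s_0}$, so it lies in its division ring of fractions. Since $\U$ contains the cluster variables, $\U/\n\U$ is a model of each of the tori. Now apply Corollary~\ref{criterion}\,(2).
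\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\K$ be an algebraically closed field, and suppose that $q\in\K^*$ is not a root of unity. Let $\A$ be one of the following algebras.
\begin{enumerate}
\item The algebra $\mathcal{O}_q(\mathcal{M}_{m,n})$ of quantum matrices.
\item A quantum Schubert cell algebra $U_q[w]$ attached to a simple Lie algebra $\mathfrak g$.
\item The quantized coordinate ring $\mathcal{O}_q(G)$ of a simply connected simple algebraic group $G$.
\end{enumerate}
Then for every primitive ideal $P$ of $\A$, every endomorphism of the leaf algebra $\D_P$ is an automorphism. The same is true of every simple factor of a uniparameter CGL extension, and in particular of every simple factor of $U_q^+(\mathfrak g)$.
\end{theorem}
\begin{proof}
In cases (1) and (2), we saw in Section~2 that $\D_P$ is the simple algebra $(\A/P)[u^{-1}]$ for a scaling element $u$. A simple factor of a uniparameter CGL extension has the same form, with $u=1$. So Proposition~\ref{cgl} and Corollary~\ref{criterion}\,(1) apply.

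In case (3) we use the stratification of Joseph \cite{joseph} and of Hodges, Levasseur and Toro \cite{hlt}, as summarized in \cite[Section 2]{fy}. The stratum of $P$ determines a quantum double Bruhat cell $\U$, which is obtained from a factor of $\mathcal O_q(G)$ by inverting finitely many normal elements. In particular $\U$ is finitely generated. The leaf algebra is the simple algebra $\U/\n\U$, for a maximal ideal $\n$ of the centre of $\U$. Goodearl and Yakimov \cite{gy} proved that $\U$ is a quantum upper cluster algebra. So Proposition~\ref{cluster} applies.
\end{proof}

\section{Concluding Remarks}

The leaf algebra in Theorem~\ref{main} cannot be replaced by the primitive factor $\A/P$ or by its division ring of fractions. The quantum plane $\mathcal{O}_q(\mathcal{M}_{1,2})$ is primitive, and has the injective endomorphism $x_{1,1}\mapsto x_{1,1}x_{1,2}$, $x_{1,2}\mapsto x_{1,2}$, which is not surjective. Fryer \cite{fryer} has shown that its division ring of fractions also has endomorphisms that are not surjective.

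We have not decided whether every simple model has the Dixmier property. The two extra conditions in Corollary~\ref{criterion} are used only in the final step, to pass from $\phi^{-1}(\D)\subseteq\T$ to $\phi^{-1}(\D)\subseteq\D$. We have also not treated tori with several independent parameters, because the claim in Lemma~\ref{birational} uses the nondegeneracy of a single integer matrix. Finally, the method depends on an embedding in a quantum torus, and it gives no information about the Weyl algebras themselves.

\end{document}
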